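\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{Large families of rational curves through rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jovinelly, Lehmann, and Riedl showed that in characteristic $0$ a dominant
family of maps from a fixed curve to a projective variety $Y$, of dimension
greater than $\dim Y$, breaks off a dominant family of maps from $\PP^1$ of at
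least the same dimension.  We give a short proof of their theorem.  It consists
of one degeneration, chosen by rescaling the points where the curves meet the
coordinate hyperplanes, and one dimension count.
\end{abstract}

\maketitle

\section{Introduction}

Bend-and-Break, introduced in \cite{Mori79}, finds a rational curve through a
point $p$ of a projective variety $Y$ whenever a map from a curve $C$ to $Y$ can
be deformed while sending a given point $q$ to $p$.  Its refinements in
\cite{MM86} and \cite{JLRa} bound the degree of this rational curve from above.
Lower bounds are more delicate, since much of the degree may be lost to
components of the broken curve whose deformations do not cover $Y$.  Jovinelly,
Lehmann, and Riedl recently proved that, over an algebraically closed field of
characteristic $0$, one can break a dominant family without losing any moduli.

\begin{theorem}[{\cite[Theorem 1.1]{JLRb}}] \label{theo:intro}
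Let $C$ be a smooth projective curve and $Y$ a projective variety.  If a
subvariety $M \subset \Mor(C,Y)$ of dimension greater than $\dim Y$ defines a
dominant family, then so does some subvariety $N \subset \Mor(\PP^1,Y)$ with
\[
\dim N \geq \dim M.
\]
Moreover, $N$ can be chosen so that for $s \in M$ and $f \in N$ the cycle
$s_*C - f_*\PP^1$ is effective up to algebraic equivalence.
\end{theorem}

We give a short proof of this theorem and of its more precise form
\cite[Theorem 3.1]{JLRb}; see Theorem \ref{theo:main}.  Beyond elementary
algebraic geometry, it uses only resolution of singularities and the textbook
facts about deformations of curves listed in Lemma \ref{lemm:standard}.

The idea is to record a map by the points of $C$ that it sends to the coordinate
hyperplanes.  Suppose that $Y$ is smooth, and consider an $m$-dimensional family
of maps sending $q$ to a general point $p$.  The recorded points lie on the
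\emph{affine} curve $C \setminus \{q\}$ and determine the map up to finitely
many choices.  Thus they trace out an $m$-dimensional subvariety of an affine
space, and the asymptotic cone of this subvariety again has dimension $m$.  A
point of the cone comes from a degeneration in which some of the recorded points
run into $q$.  It describes their limiting positions on a copy of $\PP^1$
obtained by magnifying $C$ at $q$.  On this $\PP^1$ the maps converge to a map
$f_0$ through $p$, which is free or constant and so depends on
$-K_Y \cdot f_{0*}\PP^1$ parameters.  Each limiting position is either
determined by $f_0$ up to finitely many choices, or is the point of attachment
of another free curve.  Since the positions have $m$ moduli in all, a general
point of the cone yields a comb of anticanonical degree at least $m$, and this
comb smooths to a free curve.

\subsection{Comparison with exceptional towers}

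The only earlier proof of Theorem \ref{theo:intro} that we know is the one in
\cite[Section 3]{JLRb}.  It imposes a high order of tangency on the graphs of
the maps and encodes this tangency by a tower of blow-ups of $C \times Y$.  One
must show that the tangency can be achieved (Lemma 3.11 there), that it persists
in a stable limit (Lemma 3.13), and that it forces a rational curve to have
large degree (Lemmas 3.8 and 3.9, Proposition 3.15, and Corollary 3.16, using
local log tangent sheaves).  The irrational component of the limit can retain
part of the tangency, so the proof ends with an induction over boundary strata
of a space of stable maps (Theorem 3.17).

None of these steps occurs here.  We impose no tangency conditions and need no
induction, because the asymptotic cone places all $m$ moduli on a single
rational component.  The point $q$ can be arbitrary, and $p$ only has to avoid
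the closure of the locus of non-free rational curves of bounded degree (Theorem
\ref{theo:pointed}).  On the other hand, exceptional towers produce rational
components that all pass through $p$, while the teeth of our comb need not do
so.  The towers are also used in \cite[Sections 4 and 5]{JLRb} to study terminal
Fano varieties, and we do not reprove those results.

\subsection{Related work}

The ingredients of our argument have familiar sources.  Extracting a rational
curve from a point of indeterminacy on a surface goes back to \cite{Mori79}, and
smoothing trees of free curves to \cite{KMM92}.  The Bend-and-Shatter lemma
\cite[Lemma 2.1]{JLRa} forces a curve to break by letting a point that maps to a
hyperplane collide with a point whose image is fixed.  Recording a based map by
a configuration of points, and describing a limit as a map together with
finitely many defects, are standard in the theory of quasimaps and zastava
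spaces; see \cite{FM99}.  Magnifying the source at a suitable rate is the method
of Zalcman \cite{Zalcman75} and Brody \cite{Brody78}.  The scaling action on
jets was recently used in \cite{GX26} to construct rational curves, without a
lower bound on their anticanonical degree.  Finally, the dimension count in
\cite[Lemma 7.1]{JLRb}, which concerns hypersurfaces, also separates attachment
points according to whether they map into a fixed closed subset.

\section{Preliminaries}

The ground field is algebraically closed of characteristic $0$.  Varieties are
integral, subvarieties are locally closed, and points are closed.  For a smooth
projective curve $C$ and a projective variety $Y$, we write $\Mor(C,Y)$ for the
scheme of morphisms.  A subvariety $M \subset \Mor(C,Y)$ \emph{defines a
dominant family} if the evaluation map $C \times M \to Y$ is dominant.  Once $Y$
is embedded in a projective space, the \emph{degree} of $s: C \to Y$ is
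$\deg s^*\mathcal{O}(1)$.  The maps of bounded degree form a scheme of finite
type.

For $1$-cycles $\alpha$ and $\beta$ on $Y$ with integer coefficients, we write
$\beta \preceq \alpha$ if $\alpha - \beta$ is algebraically equivalent to an
effective cycle, possibly zero.  This relation is preserved by proper
pushforward.  The algebraic equivalence class of $s_*C$ is constant as $s$
varies in a subvariety of $\Mor(C,Y)$.

We will use \emph{curve selection} in the following form.  Let $\psi: U \to X$
be a morphism of varieties and let $x$ lie in the closure of $\psi(U)$.  Then
there are a smooth connected curve $B$, a point $0 \in B$, and a morphism
$B \setminus \{0\} \to U$ whose composition with $\psi$ extends to $B$ and sends
$0$ to $x$.  Indeed, one extends $\psi$ to a proper morphism
$\overline{U} \to X$ and normalizes a curve in $\overline{U}$ that meets $U$ and
contains a point over $x$.

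\subsection{Free rational curves}

When $Y$ is smooth, a map $f: \PP^1 \to Y$ is \emph{free} if it is nonconstant
and $f^*T_Y$ is globally generated.  The following facts are standard.

\begin{lemma} \label{lemm:standard}
Let $Y \subset \PP^\ell$ be a smooth projective variety.
\begin{enumerate}
\item Let $s: C \to Y$ be a map from a smooth projective curve of genus $g$.
Every irreducible component of $\Mor(C,Y)$ containing $s$ has dimension at least
$-K_Y \cdot s_*C + (1-g)\dim Y$.  For $q \in C$, the scheme of maps sending $q$
to $s(q)$ has tangent space $H^0(C,s^*T_Y(-q))$ at $s$.
\item A free map $f$ satisfies $-K_Y \cdot f_*\PP^1 \geq 2$.  It lies on a
unique irreducible component of $\Mor(\PP^1,Y)$.  This component has dimension
$-K_Y \cdot f_*\PP^1 + \dim Y$ and defines a dominant family.
\item For $d \geq 1$, let $Z_d \subset Y$ be the closure of the union of the
images of all nonconstant, non-free maps $\PP^1 \to Y$ of degree at most $d$.
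Then $Z_d \neq Y$.
\item Let $R$ be a connected nodal projective curve of arithmetic genus $0$ and
let $x \in R$ be a smooth point.  Let $h: R \to Y$ be a nonconstant map whose
restriction to each irreducible component is free or constant.  Then $h_*R$ is
algebraically equivalent to $f_*\PP^1$ for a free map $f$ whose image contains
$h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), see \cite[Sections II.1 and II.3]{Kollar96}.  Part (3) is the
bounded degree form of \cite[II.3.11]{Kollar96}.  The maps in question form a
family of finite type.  If it were dominant, generic smoothness would give a
member for which $f^*T_Y$ is generically globally generated, hence globally
generated.  For (4), see \cite[II.7.6]{Kollar96}.  Adding components one at a
time shows that $H^1(R,h^*T_Y(-x)) = 0$, so $h$ deforms along a smoothing of
$(R,x)$ with the image of $x$ fixed.  The vanishing persists on a general fiber,
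which is therefore free.
\end{proof}

\section{Rescaled Degenerations}

This section proves the following statement, which contains both Theorem
\ref{theo:intro} and \cite[Theorem 3.1]{JLRb}.

\begin{theorem} \label{theo:main}
Let $C$ be a smooth projective curve of genus $g$ and $Y$ a projective variety.
Let $M \subset \Mor(C,Y)$ be a subvariety that defines a dominant family and has
$\dim M > \dim Y$.  Then some irreducible component $N$ of $\Mor(\PP^1,Y)$ has
the following properties:
\begin{enumerate}
\item $\dim N \geq \dim M$;
\item $f_*\PP^1 \preceq s_*C$ for all $f \in N$ and $s \in M$;
\item $N$ defines a dominant family.
\end{enumerate}
When $Y$ is smooth and $M$ is an irreducible component of $\Mor(C,Y)$, one can
arrange in addition that
\begin{equation} \label{eq:degree}
-K_Y \cdot f_*\PP^1 \geq -K_Y \cdot s_*C - g \dim Y.
\end{equation}
If moreover $Y$ is Fano, the numerical class of $s_*C - f_*\PP^1$ then lies in a
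bounded subset of $N_1(Y)_{\mathbb{R}}$ depending only on $Y$ and $g$.
\end{theorem}

The proof reduces to the study of maps to a smooth variety that fix the image of
one point.  We work in the following setting until the end of the proof of
Theorem \ref{theo:pointed}.

\begin{notation} \label{nota:setup}
Let $Y \subset \PP^\ell$ be a smooth projective variety, let $d \geq 1$, and let
$p \in Y \setminus Z_d$.  Let $q$ be any point of a smooth projective curve $C$.
Let $M_0 \subset \Mor(C,Y)$ be a subvariety of dimension $m > 0$ consisting of
maps $s$ of degree $d$ with $s(q) = p$.  We make the following choices.
\begin{itemize}
\item Let $X_0,\ldots,X_\ell$ be homogeneous coordinates, none of which vanishes
at $p$.  Let $D$ be the divisor of $X_0 X_1 \cdots X_\ell$ on $Y$.  For
$s \in M_0$, the pullback $s^*D$ is an effective divisor of degree
$r = (\ell+1)d$ supported on $C \setminus \{q\}$.
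\item Let $Z = Z_d \cup \Supp D$.  This is a closed set not containing $p$.
\item Let $t$ be a uniformizer of $C$ at $q$.  Let $u$ be a nonconstant regular
function on the affine curve $C \setminus \{q\}$, and let $e \geq 1$ be the
order of its pole at $q$.  We scale $u$ so that $t^e u$ takes the value $1$ at
$q$.
\end{itemize}
\end{notation}

\begin{definition} \label{defi:rescaled}
A \emph{marked map} is a tuple $(s,x_1,\ldots,x_r) \in M_0 \times C^r$ with
$s^*D = x_1 + \cdots + x_r$.  A \emph{rescaled degeneration} consists of
\begin{itemize}
\item a smooth connected curve $B$ with a point $0$,
\item a family of marked maps $(s_b,x_1(b),\ldots,x_r(b))$ over
$B \setminus \{0\}$, and
\item a regular function $\lambda$ on $B$ that vanishes at $0$ and nowhere else,
\end{itemize}
such that each function $b \mapsto \lambda(b)^e\, u(x_j(b))$ is regular at $0$.
Writing $\gamma_j$ for its value there, we call
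$\gamma = (\gamma_1,\ldots,\gamma_r) \in \Aff^r$ the \emph{limit configuration}
of the degeneration.
\end{definition}

\subsection{Limit configurations}

We first show that limit configurations have as many moduli as the original
maps.  The set $\Gamma$ below is the asymptotic cone mentioned in the
introduction.

\begin{lemma} \label{lemm:cone}
There is a closed subset $\Gamma \subset \Aff^r$ of dimension $m$, each point of
which is the limit configuration of a rescaled degeneration.
\end{lemma}

\begin{proof}
The marked maps are the points of $M_0 \times_{\Sym^r C} C^r$, which is finite
and surjective over $M_0$.  Let $V$ be an $m$-dimensional irreducible component
with its reduced structure, and consider the morphism
\[
\kappa: V \to \Aff^r, \qquad (s,x_1,\ldots,x_r) \mapsto (u(x_1),\ldots,u(x_r)).
\]
It has finite fibers.  Indeed, the values $u(x_j)$ leave finitely many choices
for the points $x_j$, and hence for the $\ell+1$ effective divisors
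$s^*\{X_i = 0\}$ whose sum is $\sum x_j$.  These divisors determine $s$, because
the rational function $s^*(X_i/X_0)$ is determined by its divisor and by its
nonzero value $(X_i/X_0)(p)$ at $q$.

It follows that the morphism
\[
V \times \mathbb{G}_m \to \Aff^r \times \Aff^1, \qquad
(v,\lambda) \mapsto (\lambda^e \kappa(v), \lambda)
\]
also has finite fibers, so the closure $W$ of its image is a variety of
dimension $m+1$.  Fixing $v$ and letting $\lambda$ tend to $0$ shows that $W$
contains the origin.  By Krull's principal ideal theorem,
$\Gamma = \{ \gamma \mid (\gamma,0) \in W \}$ has dimension $m$.  For
$\gamma \in \Gamma$, curve selection at the point $(\gamma,0)$ gives a rescaled
degeneration with limit configuration $\gamma$.
\end{proof}

\subsection{Breaking off a comb}

We next read a limit configuration from a comb of rational curves, with handle
$f_0$ and teeth $f_1,\ldots,f_\nu$.  The handle may be constant, and $\nu$ may
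be zero.

\begin{lemma} \label{lemm:comb}
Let $\gamma$ be the limit configuration of a rescaled degeneration.  Then there
are a map $f_0: \PP^1 \to Y$ with $f_0(\infty) = p$, distinct points
$z_1,\ldots,z_\nu \in \Aff^1$, and free maps $f_1,\ldots,f_\nu: \PP^1 \to Y$
such that:
\begin{enumerate}
\item each $\gamma_j$ is the $e$th power of an element of
$\{0,z_1,\ldots,z_\nu\} \cup f_0^{-1}(Z) \subset \Aff^1$;
\item the image of $f_a$ contains $f_0(z_a)$ for $1 \leq a \leq \nu$;
\item $\sum_{a=0}^{\nu} f_{a*}\PP^1 \preceq s_*C$ for $s \in M_0$.  In
particular, $f_0,\ldots,f_\nu$ have degree at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} We magnify $C$ at $q$ using the coordinate $z = \lambda/t$.
Let $\tau$ be a uniformizer of $B$ at $0$ and let $k$ be the order of vanishing
of $\lambda$ at $0$.  Construct a smooth surface $S$ from $C \times B$ by
blowing up $k$ times, each time at the point where the strict transform $\sigma$
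of $\{q\} \times B$ meets the fiber over $0$.  The fiber of $S \to B$ over $0$
is a reduced chain $C \cup E_1 \cup \cdots \cup E_k$.  The functions $\tau$ and
$t/\tau^{i-1}$ are local coordinates at the center of the $i$th blow-up.  Hence
$z$ is a morphism to $\PP^1$ near $E_1 \cup \cdots \cup E_k$, it vanishes on
$E_1,\ldots,E_{k-1}$, and it identifies $E := E_k$ with $\PP^1$.  Under this
identification $E$ meets the rest of the fiber at $0$ and meets $\sigma$ at
$\infty$.

\textbf{Step 2:} We locate the limits of the marked points.  Each $x_j$ extends
to a section of $S \to B$.  If $x_j(0)$ lies over a point of
$C \setminus \{q\}$, then $u(x_j)$ is regular at $0$ and so $\gamma_j = 0$.
Otherwise $x_j(0)$ lies on $E_1 \cup \cdots \cup E_k$.  In this case the
identity
\[
\lambda^e u = z^e \cdot (t^e u)
\]
shows that $z(x_j(0))$ is finite and that its $e$th power is $\gamma_j$.  We
conclude that no section $x_j$ passes through $\infty \in E$, and that if
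$\gamma_j \neq 0$ then $x_j(0)$ is a point $\xi_j \in E \setminus \{0,\infty\}$
with $\xi_j^e = \gamma_j$.

\textbf{Step 3:} We construct the handle.  The maps $s_b$ define a rational map
$F: S \dashrightarrow Y$.  Over $B \setminus \{0\}$ it is a morphism, it sends
$\sigma$ to $p$, and the preimage of $\Supp D$ is the union of the sections
$x_j$.  By Step 2, in a neighborhood of $\infty \in E$ the rational function
$\varphi_i = F^*(X_i/X_0)$ has no zeros or poles away from $E$.  Thus near this
point $\varphi_i$ is a unit times $\tau^{n_i}$ for some $n_i \in \mathbb{Z}$.
The restriction of $\varphi_i$ to $\sigma$ is the nonzero constant
$(X_i/X_0)(p)$, so $n_i = 0$.  Therefore $F$ is defined at $\infty \in E$ and
sends this point to $p$.  Let $f_0: E = \PP^1 \to Y$ be the morphism extending
$F|_E$.  Then $f_0(\infty) = p$.

Let $z_1,\ldots,z_\nu$ be those points of $E \setminus f_0^{-1}(Z)$ at which $F$
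is not defined.  None of them is $\infty$.  To prove (1), we may suppose that
$\gamma_j \neq 0$.  If $F$ is defined at $\xi_j$, then
$f_0(\xi_j) = F(x_j(0))$ lies in $\Supp D \subset Z$ by continuity.  If it is
not, then either $f_0(\xi_j) \in Z$ or $\xi_j$ is one of the $z_a$.  This proves
(1).

\textbf{Step 4:} We construct the teeth.  Resolve $F$ by a sequence of blow-ups
$\widetilde{S} \to S$ at points lying over $0 \in B$, obtaining a morphism
$\widetilde{F}: \widetilde{S} \to Y$.  Its restriction to the strict transform
$\widetilde{E}$ of $E$ is $f_0$.  The preimage $T_a \subset \widetilde{S}$ of
$z_a$ is a tree of smooth rational curves meeting $\widetilde{E}$.  Since $S$ is
normal and $F$ is not defined at $z_a$, the map $\widetilde{F}$ does not
contract $T_a$ to a point.  Among the components of $T_a$ that are not
contracted, let $R_a$ be one closest to $\widetilde{E}$, and set
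$f_a = \widetilde{F}|_{R_a}$.  The components between $\widetilde{E}$ and $R_a$
are contracted, which proves (2).

The pushforward by $\widetilde{F}$ of the fiber of $\widetilde{S} \to B$ over
$0$ is algebraically equivalent to $s_{b*}C$.  The curves
$\widetilde{E},R_1,\ldots,R_\nu$ are distinct components of this fiber, which
proves (3).  Finally, for $a \geq 1$ the map $f_a$ is nonconstant, has degree at
most $d$, and passes through the point $f_0(z_a) \notin Z_d$.  Hence it is free.
\end{proof}

The following example shows that the moduli of a limit configuration can be
carried either by the handle or by the positions of the teeth.

\begin{example}
Let $C = Y = \PP^1$ with affine coordinate $x$.  Take $q = \infty$, $p = 1$,
$D = [0] + [\infty]$, $u = x$, and $t = 1/x$, so that $z = \lambda x$.  In each
of the following families we set $c = \xi/\lambda$ for a fixed $\xi \neq 0$.

For the maps $(x-c)/(x+c)$, the limit configuration is $(\xi,-\xi)$.  The handle
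is $f_0(z) = (z-\xi)/(z+\xi)$ and there are no teeth.  For the maps
$(x-c)/(x-c-1)$, the limit configuration is $(\xi,\xi)$ and
$F = (z-\xi)/(z-\xi-\lambda)$.  The handle is constant and there is one tooth,
attached at $z_1 = \xi$.
\end{example}

\subsection{Proof of Theorem \ref{theo:main}}

Comparing Lemma \ref{lemm:cone} with Lemma \ref{lemm:comb} gives a pointed form
of the theorem.

\begin{theorem} \label{theo:pointed}
In the setting of Notation \ref{nota:setup}, there is a free map
$f: \PP^1 \to Y$ whose image contains $p$ such that
\[
-K_Y \cdot f_*\PP^1 \geq \dim M_0 \qquad \text{and} \qquad
f_*\PP^1 \preceq s_*C \quad \text{for } s \in M_0.
\]
\end{theorem}

\begin{proof}
Let $H_\delta$ be the finite type scheme of maps $f_0: \PP^1 \to Y$ of degree at
most $d$ with $f_0(\infty) = p$ and $-K_Y \cdot f_{0*}\PP^1 = \delta$.  Since
$p \notin Z_d$, any such map is free or constant, and so
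$h^0(\PP^1,f_0^*T_Y(-\infty)) = \delta$.  Thus $H_\delta$ is empty for
$\delta < 0$, and $\dim H_\delta \leq \delta$ for $\delta \geq 0$ by Lemma
\ref{lemm:standard}(1).

For $\delta,\nu \geq 0$, let
$I_{\delta,\nu} \subset H_\delta \times \Aff^\nu \times \Aff^r$ be the closed
set of tuples $(f_0,z_1,\ldots,z_\nu,\xi_1,\ldots,\xi_r)$ satisfying
\[
\xi_j \in \{0,z_1,\ldots,z_\nu\} \cup f_0^{-1}(Z) \qquad \text{for all } j.
\]
The set $f_0^{-1}(Z)$ is finite because $f_0(\infty) \notin Z$.  Hence the
projection $I_{\delta,\nu} \to H_\delta \times \Aff^\nu$ has finite fibers, and
$\dim I_{\delta,\nu} \leq \delta + \nu$.  Map $I_{\delta,\nu}$ to $\Aff^r$ by
sending a tuple to $(\xi_1^e,\ldots,\xi_r^e)$.  There are finitely many pairs
$(\delta,\nu)$ with $\delta + \nu < m$, and the corresponding images cannot
cover the $m$-dimensional set $\Gamma$ of Lemma \ref{lemm:cone}.  Choose
$\gamma \in \Gamma$ outside all of them.

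Apply Lemma \ref{lemm:comb} to $\gamma$ and set
$\delta = -K_Y \cdot f_{0*}\PP^1$.  Then $f_0 \in H_\delta$, and Lemma
\ref{lemm:comb}(1) says that $\gamma$ lies in the image of $I_{\delta,\nu}$.  By
the choice of $\gamma$ we must have $\delta + \nu \geq m$.

By Lemma \ref{lemm:comb}(2), we can glue the domain of each $f_a$ with
$a \geq 1$ to the domain of $f_0$ at $z_a$.  This gives a map $h: R \to Y$ from
a connected nodal curve of arithmetic genus $0$ that sends the smooth point
$\infty$ of the handle to $p$.  Each tooth has anticanonical degree at least
$2$, so
\[
-K_Y \cdot h_*R \geq \delta + 2\nu \geq m > 0.
\]
In particular $h$ is nonconstant.  It is free or constant on each component, and
$h_*R \preceq s_*C$ by Lemma \ref{lemm:comb}(3).  Lemma \ref{lemm:standard}(4)
now yields the desired map $f$.
\end{proof}

It remains to pass from dominant families to pointed ones.

\begin{proof}[Proof of Theorem \ref{theo:main}]
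Suppose first that $Y$ is smooth, and fix a projective embedding.  The maps in
$M$ all have the same degree $d$.  We have $d \geq 1$, since the constant maps
form a family of dimension $\dim Y$.  As the family is dominant and
$Z_d \neq Y$, there are $s_0 \in M$ and $q \in C$ with
$p := s_0(q) \notin Z_d$.  Let $M_0$ be an irreducible component of the fiber
over $p$ of the morphism $M \to Y$, $s \mapsto s(q)$.  Then
$\dim M_0 \geq \dim M - \dim Y > 0$.

Let $f$ be the free map given by Theorem \ref{theo:pointed}, and let $N$ be the
irreducible component of $\Mor(\PP^1,Y)$ containing it.  Then (2) holds.  By
Lemma \ref{lemm:standard}(2), $N$ defines a dominant family and
\[
\dim N = -K_Y \cdot f_*\PP^1 + \dim Y \geq \dim M_0 + \dim Y \geq \dim M.
\]
This proves (1) and (3).  If $M$ is an irreducible component of $\Mor(C,Y)$,
then $\dim M \geq -K_Y \cdot s_*C + (1-g)\dim Y$ by Lemma
\ref{lemm:standard}(1), and \eqref{eq:degree} follows from the same chain of
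inequalities.  In this case $s_*C - f_*\PP^1$ has an effective numerical class
of anticanonical degree at most $g \dim Y$.  When $-K_Y$ is ample, such classes
form a bounded set.

Now let $Y$ be arbitrary and let $\phi: Y' \to Y$ be a projective resolution of
singularities.  We are free to replace $M$ by a dense open subset, so we may
assume that $M$ is smooth.  The dominant morphism $C \times M \to Y$ lifts to a
rational map to $Y'$.  Its indeterminacy locus has codimension at least $2$, so
after shrinking $M$ the lift is a morphism.  We obtain an injective morphism
$M \to \Mor(C,Y')$.  The closure $M'$ of its image has dimension $\dim M$ and
defines a dominant family.

Apply the smooth case to $M'$ to obtain $N' \subset \Mor(\PP^1,Y')$.
Composition with $\phi$ gives a morphism $N' \to \Mor(\PP^1,Y)$.  It is
injective on the nonempty open set of maps whose image meets the locus where
$\phi$ is an isomorphism.  Any irreducible component $N$ of $\Mor(\PP^1,Y)$
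containing the image of $N'$ therefore satisfies (1) and (3).  It satisfies (2)
because $\phi_*$ preserves the relation $\preceq$.
\end{proof}

\begin{thebibliography}{KMM92}

\bibitem[Bro78]{Brody78}
Robert Brody.
\newblock Compact manifolds and hyperbolicity.
\newblock {\em Trans. Amer. Math. Soc.}, 235:213--219, 1978.

\bibitem[FM99]{FM99}
Michael Finkelberg and Ivan Mirkovi\'c.
\newblock Semi-infinite flags. {I}. {C}ase of global curve $\mathbb{P}^1$.
\newblock In {\em Differential topology, infinite-dimensional {L}ie algebras,
and applications}, volume 194 of {\em Amer. Math. Soc. Transl. Ser. 2}, pages
81--112. Amer. Math. Soc., Providence, RI, 1999.

\bibitem[GX26]{GX26}
Bin Guo and Song-Yan Xie.
\newblock Constructing rational curves via jets on projective varieties with
non-nef canonical bundle, 2026.
\newblock With an appendix by Bin Dong, Guoxiong Gao, Zeming Sun, and Bin Wu.
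arXiv:2609.28465.

\bibitem[JLR26a]{JLRa}
Eric Jovinelly, Brian Lehmann, and Eric Riedl.
\newblock Optimal bounds in {B}end-and-{B}reak.
\newblock {\em Forum Math. Pi}, 14:Paper No. e16, 2026.

\bibitem[JLR26b]{JLRb}
Eric Jovinelly, Brian Lehmann, and Eric Riedl.
\newblock Finding large families of rational curves through
{B}end-and-{B}reak, 2026.
\newblock arXiv:2608.27696.

\bibitem[KMM92]{KMM92}
J\'anos Koll\'ar, Yoichi Miyaoka, and Shigefumi Mori.
\newblock Rationally connected varieties.
\newblock {\em J. Algebraic Geom.}, 1(3):429--448, 1992.

\bibitem[Kol96]{Kollar96}
J\'anos Koll\'ar.
\newblock {\em Rational curves on algebraic varieties}, volume~32 of {\em
Ergebnisse der Mathematik und ihrer Grenzgebiete (3)}.
\newblock Springer-Verlag, Berlin, 1996.

\bibitem[MM86]{MM86}
Yoichi Miyaoka and Shigefumi Mori.
\newblock A numerical criterion for uniruledness.
\newblock {\em Ann. of Math. (2)}, 124(1):65--69, 1986.

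\bibitem[Mor79]{Mori79}
Shigefumi Mori.
\newblock Projective manifolds with ample tangent bundles.
\newblock {\em Ann. of Math. (2)}, 110(3):593--606, 1979.

\bibitem[Zal75]{Zalcman75}
Lawrence Zalcman.
\newblock A heuristic principle in complex function theory.
\newblock {\em Amer. Math. Monthly}, 82(8):813--817, 1975.

\end{thebibliography}
\end{document}
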